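\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{qu*}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}

\title{Hyperbolic groups with boundary a homology sphere and rationally aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a torsion-free cubulated hyperbolic group whose boundary has the \v Cech cohomology of $S^{n-1}$, with $n\ge5$. We show that $G$ is virtually the fundamental group of a closed manifold with rationally acyclic universal cover if and only if the Quinn index of $G$ is a perfect square. The index is then the degree of the classifying map of the manifold. We also show that $G\times G$ always has such a virtual model, whatever the index of $G$ may be.
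\end{abstract}

\maketitle

\section{Introduction}

Wall asked whether every finitely presented Poincar\'e duality group is the fundamental group of a closed aspherical manifold. For hyperbolic groups this is a question about the boundary at infinity. By Bestvina--Mess \cite{bm}, a torsion-free hyperbolic group $G$ is a PD($n$) group exactly when $\partial_\infty G$ has the integral \v Cech cohomology of $S^{n-1}$.

Bartels, L\"uck and Weinberger \cite{blw} give a positive answer when $\partial_\infty G$ is a sphere and $n\ge6$. Lafont and Tshishiku \cite{lt} prove a relative version for Sierpinski boundaries, and Ferry, L\"uck and Weinberger \cite{flw} prove a stable version for $n=3$. A negative answer in dimension four has been announced in \cite{oai}. For a general hyperbolic PD($n$) group with $n\ge5$ there is a single obstruction, the \emph{Quinn index} $i(G)\in1+8\Z$ of \cite{quinn,bfmw,blw}, and it is not known whether it always equals $1$.

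We determine how much of this obstruction survives rationally. Call a closed manifold \emph{$\Lambda$-aspherical} if its universal cover has the $\Lambda$-homology of a point. Realization problems over rings other than $\Z$ were raised by Davis \cite{davis}, and studied over $\Q$ by Fowler \cite{fowler} and Avramidi \cite{avramidi}. A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\begin{thm}\label{thm:main}
Let $n\ge5$, and let $G$ be a torsion-free cubulated hyperbolic group whose boundary has the integral \v Cech cohomology of $S^{n-1}$. Put $i=i(G)$. The following are equivalent.
\begin{enumerate}[(a)]
\item A finite index subgroup of $G$ is the fundamental group of a closed $\Q$-aspherical topological manifold.
\item A finite index subgroup of $G$ is the fundamental group of a closed $\Z[\frac1{2i}]$-aspherical smooth $n$-manifold.
\item The integer $i$ is a perfect square.
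\end{enumerate}
For every oriented manifold $N$ as in (a), the map $N\to B\pi_1(N)$ has degree $\pm i$.
\end{thm}

The index is a signature, so one might expect every value other than $1$ to remain an obstruction over $\Q$. Theorem \ref{thm:main} says that $-7$ and $17$ do remain obstructions, while $9$ and $25$ do not. Since the index is multiplicative, this leads to a realization theorem with no assumption on the index or on the local topology of the boundary.

\begin{thm}\label{thm:square}
Every group $G$ as in Theorem \ref{thm:main} has a finite index subgroup $H$ such that $H\times H$ is the fundamental group of a closed smooth $\Z[\frac1{2i}]$-aspherical $2n$-manifold.
\end{thm}

These results fall short of answering Wall's question. No PD($n$) group of index other than $1$ is known, and we neither construct one nor rule one out. Among Poincar\'e complexes that are not aspherical, both sides of the dichotomy do occur; see Theorem \ref{thm:tori}.

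Two ideas in the proof go back to Sullivan: rescaling the fundamental class in rational surgery \cite{sull-inf}, and removing torsion obstructions in finite covers \cite{sull-hyp}. We use the algebraic description of the index, and do not need the existence of homology manifold models.

\vskip 10pt

\noindent{\it Structure of paper.} Section \ref{sec:index} defines the index and collects the surgery theory that we need. Sections \ref{sec:main} and \ref{sec:square} contain the proofs of Theorems \ref{thm:main} and \ref{thm:square}. Section \ref{sec:remarks} treats some groups that are not hyperbolic.

\section{The Quinn index and hyperbolic groups}\label{sec:index}

Poincar\'e complexes are finite, connected and oriented. Let $X$ be one, of dimension $n$ and with fundamental group $\pi$. We write $\sigma(X)\in L^n(\Z\pi)$ for its symmetric signature. If $M$ is a closed oriented $n$-manifold with a map to $X$, then $\sigma(M)\in L^n(\Z\pi)$ is the symmetric signature of the induced $\pi$-cover. It is additive under disjoint union and invariant under bordism over $X$. We keep the same notation after changing coefficients to a subring $\Lambda\subset\Q$. For a unit $d\in\Lambda$, multiplication by the rank one form $\form d$ has the effect of multiplying the fundamental class by $d$.

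Let $\LL$ be the periodic quadratic $L$-spectrum of $\Z$, let $\LL_\bullet$ be its $1$-connective cover, and let $\LL^\bullet$ be the connective symmetric $L$-spectrum. Assembly maps are denoted by $A$. We give $[X,G/TOP]=H^0(X;\LL_\bullet)$ the group structure coming from $\LL_\bullet$. As $X$ has no homology above degree $n$, there is an exact sequence
\begin{equation}\label{eq:edge}
H_n(X;\LL_\bullet)\longrightarrow H_n(X;\LL)\xrightarrow{\ t\ }H_n(X;L_0(\Z))=\Z,
\end{equation}
where the generator of $L_0(\Z)$ is the positive definite form $E_8$. We use the following facts from Ranicki \cite{ats}, \cite[Chapters 16--18]{blue}.

\begin{enumerate}[(i)]
\item A closed oriented topological $n$-manifold $M$ has a class $[M]_\LL\in H_n(M;\LL^\bullet)$ that lifts its ordinary fundamental class and assembles to $\sigma(M)$. Assembly commutes with change of coefficient ring, with symmetrization, and with products by forms.
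\item The surgery obstruction $\theta(f)\in L_n(\Z\pi)$ of a degree one normal map $f:M\to X$ has symmetrization $\sigma(M)-\sigma(X)$.
\item Let $n\ge5$. Given such an $f$, each $y\in[X,G/TOP]$ determines a degree one normal map $f_y:M_y\to X$, up to normal bordism and compatibly with finite covers. The function $y\mapsto\theta(f_y)-\theta(f)$ is a homomorphism with image $A(H_n(X;\LL_\bullet))$.
\end{enumerate}

We also need the following consequences of the Farrell--Jones conjecture. See \cite{lr} for the passage to this form of the conjecture for torsion-free groups.

\begin{thm}[Bartels--L\"uck \cite{bl}, Bartels--L\"uck--Reich \cite{blr}]\label{thm:fj}
Let $\pi$ be a torsion-free group that is hyperbolic or CAT(0). Then $\mathrm{Wh}(\pi)$, $\widetilde K_0(\Z\pi)$ and the negative $K$-groups of $\Z\pi$ vanish, and the assembly maps
\[H_*(B\pi;\LL)\to L_*(\Z\pi),\qquad H_*(B\pi;\LL(\Q))\to L_*^{\langle-\infty\rangle}(\Q\pi)\]
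are isomorphisms.
\end{thm}

Suppose that $\pi$ satisfies these conclusions and that $B\pi$ is an $n$-dimensional Poincar\'e complex.

\begin{defn}
Let $f:M\to B\pi$ be a degree one normal map, and write $\theta(f)=A(z)$. The \emph{Quinn index} of $\pi$ is $i(\pi)=1-8t(z)$.
\end{defn}

\noindent{\it Example.} For $n\ge5$, fact (iii) and \eqref{eq:edge} show that $i(\pi)=1$ exactly when some normal map has no surgery obstruction, that is, when $B\pi$ is homotopy equivalent to a closed manifold. By \cite{blw}, this holds for torsion-free hyperbolic groups with boundary $S^{n-1}$, $n\ge6$.

\vskip 5pt

The index can be read off from the rational symmetric signature. Let $W(\Q)$ be the Witt group of $\Q$. Identifying symmetric and quadratic $L$-theory over $\Q$ by symmetrization, define
\[\tau:L^n(\Q\pi)\to L_n^{\langle-\infty\rangle}(\Q\pi)\xrightarrow{A^{-1}}H_n(B\pi;\LL(\Q))\to H_n(B\pi;W(\Q))=W(\Q).\]
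The last arrow is the edge homomorphism. By (i), we have
\begin{equation}\label{eq:tau}
\tau(\form a\,x)=\form a\,\tau(x),\qquad \tau(\sigma(N))=d\,\form1
\end{equation}
for every $a\in\Q^\times$, and for every closed oriented manifold $N$ mapping to $B\pi$ with degree $d$.

\begin{lem}\label{lem:index}
Let $n\ge5$, let $X=B\pi$ and $f:M\to X$ be as in the definition, and put $i=i(\pi)$. There is a $y\in[X,G/TOP]$ such that
\begin{equation}\label{eq:index}
\sigma(X)=\sigma(M_y)+(i-1)\,\sigma(M)\quad\text{in }L^n(\Z\pi).
\end{equation}
The index is independent of $f$, and is unchanged on passing to a finite index subgroup.
\end{lem}

\begin{proof}
The class $e=E_8\cdot f_*[M]_\LL\in H_n(X;\LL)$ has $t(e)=1$ and $A(e)=E_8\otimes\sigma(M)$. By \eqref{eq:edge}, the class $z-t(z)e$ comes from $H_n(X;\LL_\bullet)$. So (iii) provides a $y$ with
\[\theta(f_y)=\theta(f)-A\big(z-t(z)e\big)=t(z)\,E_8\otimes\sigma(M).\]
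The symmetrization of $E_8$ is $8\form1\in L^0(\Z)=\Z$. Hence $\sigma(M_y)-\sigma(X)=8t(z)\sigma(M)$ by (ii), which is \eqref{eq:index}.

Applying $\tau$ gives $\tau(\sigma(X))=i\,\form1$, and the left side does not involve $f$. Restriction to a finite index subgroup carries symmetric signatures to those of the corresponding covers. Thus \eqref{eq:index} holds in every finite cover with the same integer $i$. Applying $\tau$ there proves the last assertion.
\end{proof}

A group $G$ as in Theorem \ref{thm:main} has a finite index subgroup whose classifying space is orientable and admits a degree one normal map; see Step 1 below. We let $i(G)$ be the index of any such subgroup. This is well defined by Lemma \ref{lem:index}.

Cubulation enters only through the next lemma.

\begin{lem}\label{lem:cover}
Let $H$ be a torsion-free cubulated hyperbolic group, and let $Y$ be a connected infinite loop space with finite homotopy groups. Every map $BH\to Y$ is null-homotopic on some finite cover of $BH$.
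\end{lem}

\begin{proof}
By Agol \cite{agol}, $H$ is virtually the fundamental group of a compact special cube complex in the sense of \cite{hw}. Hence $H$ and its finite index subgroups are good in the sense of Serre \cite{mz}. For a good group, each cohomology class of positive degree with finite coefficients vanishes on a finite index subgroup \cite[I.2.6]{serre}.

Suppose that the map lifts to the $(j-1)$-connected cover of $Y$. The obstruction to lifting it to the $j$-connected cover lies in $H^j(BH;\pi_jY)$, so it vanishes in a finite cover. Since $BH$ is finite-dimensional, finitely many such steps make the map null-homotopic.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Clearly (b) implies (a). The other implications take four steps, of which the first two make no assumption on $i$.

\vskip 5pt

\noindent{\bf Step 1 (A normal map).} By \cite{bm}, $BG$ is a finite complex satisfying $n$-dimensional Poincar\'e duality. After passing to a cover of degree at most two, we may orient it. Its Spivak fibration is then classified by a map to $BSG$, which has finite homotopy groups. By Lemma \ref{lem:cover}, this fibration is trivial on a finite cover $X$. Transversality gives a degree one normal map $f:M\to X$.

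\vskip 5pt

\noindent{\bf Step 2 (Dividing by the index).} We claim that, after replacing $X$ by a finite cover, there is a smooth degree one normal map $P\to X$ with
\begin{equation}\label{eq:divide}
\sigma(X)=i\,\sigma(P)\quad\text{in }L^n(\Z[\pi_1X]).
\end{equation}
Equation \eqref{eq:index} already writes $\sigma(X)$ as the signature of a manifold. However, the normal bundles of $M$ and $M_y$ are pulled back from different bundles over $X$, so we cannot do surgery on their union. The claim removes this difficulty.

By (ii) and (iii), the function $\delta(w)=\sigma(M_w)-\sigma(M)$ is a homomorphism on $H^0(X;\LL_\bullet)$. In these terms \eqref{eq:index} reads
\[\sigma(X)=i\,\sigma(M)+\delta(y).\]
This identity persists when $X$, $M$ and $y$ are pulled back to a finite cover.

Let $\LL_\bullet/i$ be the cofiber of multiplication by $i$ on $\LL_\bullet$, so that
\[H^0(X;\LL_\bullet)\xrightarrow{\ i\ }H^0(X;\LL_\bullet)\longrightarrow H^0(X;\LL_\bullet/i)\]
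is exact. Since $i\ne0$, the homotopy groups of $\LL_\bullet/i$ are finite, and they vanish in degrees $\le0$. By Lemma \ref{lem:cover}, we may pass to a finite cover in which the image of $y$ in the last group is zero. There $y=iw$ for some $w$, and
\[\sigma(X)=i\,\sigma(M)+i\,\delta(w)=i\,\sigma(M_w).\]

It remains to make $M_w$ smooth. Let $\xi$ be the topological bundle over $X$ belonging to $f_w$. The space $B(TOP/O)$ has finite homotopy groups, so after one more finite cover $\xi$ is stably a vector bundle. Apply smooth transversality to the collapse map $S^{n+r}\to T(\xi)$ of $f_w$. This gives a smooth degree one normal map $P\to X$ that is topologically normally bordant to $f_w$. Then $\sigma(P)=\sigma(M_w)$, which proves the claim. Note that \eqref{eq:divide} continues to hold in all further finite covers.

\vskip 5pt

\noindent{\bf Step 3 (Surgery when the index is a square).} We use surgery with coefficients in the following form.

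\begin{thm}[{\cite{anderson}, \cite{tw}, \cite[\S7.7]{exact}}]\label{thm:local}
Let $\Lambda\subset\Q$ be a subring containing $\frac12$, and let $X$ be a Poincar\'e complex of dimension $n\ge5$ with fundamental group $\pi$. Let $g:N_0\to X$ be a smooth normal map whose degree $d$ is a unit of $\Lambda$. If
\[\sigma(N_0)=\form d\,\sigma(X)\quad\text{in }L^n(\Lambda\pi),\]
then $g$ is normally bordant to a map $N\to X$ that induces isomorphisms on $\pi_1$ and on the $\Lambda$-homology of the universal covers.
\end{thm}

Here $g$ is viewed as a degree one map to the $\Lambda$-Poincar\'e complex $(X,d[X])$. Its surgery obstruction lies in $L_n(\Lambda\pi)$. Because $\frac12\in\Lambda$, symmetrization identifies this obstruction with the difference of the two signatures.

Assume (c), say $i=k^2$, and put $\Lambda=\Z[\frac1{2i}]$. Let $N_0$ be the disjoint union of $k^2$ copies of $P$. All copies use the same bundle over $X$, so $N_0\to X$ is a normal map of degree $k^2$. By \eqref{eq:divide}, we have $\sigma(N_0)=\sigma(X)$.

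Let $(C,\varphi)$ be the symmetric chain complex of $X$ over $\Lambda\pi$. Multiplication by $k$ is an automorphism of $C$, and it carries $\varphi$ to $k^2\varphi$. Therefore
\[\form{k^2}\,\sigma(X)=\sigma(X)=\sigma(N_0).\]
Theorem \ref{thm:local} yields a closed smooth manifold $N$ with $\pi_1N\cong\pi_1X$, whose universal cover has the $\Lambda$-homology of $\widetilde X$. As $\widetilde X$ is contractible, this proves (b).

\vskip 5pt

\noindent{\bf Step 4 (The index must be a square).} Let $N$ be as in (a), and let $H=\pi_1N$. Passing to a finite cover changes neither the universal cover of $N$ nor the degree of its classifying map. So we may assume that $X=BH$ is oriented and satisfies \eqref{eq:divide}.

The classifying map $N\to X$ is a chain homotopy equivalence over $\Q H$. In particular $H^*_c(\widetilde N;\Q)\cong H^*(H;\Q H)$ as $H$-modules. It follows that $N$ is orientable of dimension $n$, and that the degree $d$ of the classifying map is nonzero. Orient $N$ so that $d>0$. The chain equivalence and \eqref{eq:divide} give
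\[\sigma(N)=\form d\,\sigma(X)=i\,\form d\,\sigma(P)\quad\text{in }L^n(\Q H).\]
Applying $\tau$ and using \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:witt}
d\,\form1=i\,\form d\quad\text{in }W(\Q).
\end{equation}
Taking signatures shows that $d=i$. This is the assertion about the degree.

The two sides of \eqref{eq:witt} are now represented by positive definite forms of rank $i$. Witt equivalent forms of the same rank are isometric, so their determinants $1$ and $i^{\,i}$ agree modulo squares. Since $i$ is odd, $i$ is a square. This proves (c), and with it the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:square}}\label{sec:square}

Steps 3 and 4 used asphericity very little. We record what they prove in general.

\begin{lem}\label{lem:general}
Let $X$ be a Poincar\'e complex of dimension $n\ge5$ with fundamental group $\pi$. Let $j$ be an odd integer and put $\Lambda=\Z[\frac1{2j}]$. Suppose that a smooth degree one normal map $P\to X$ satisfies $\sigma(X)=j\,\sigma(P)$ in $L^n(\Lambda\pi)$.
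\begin{enumerate}[(1)]
\item If $j$ is a square, then some closed smooth manifold has a degree $j$ map to $X$ that induces isomorphisms on $\pi_1$ and on the $\Lambda$-homology of the universal covers.
\item Suppose that $\pi$ satisfies the conclusions of Theorem \ref{thm:fj}, that $B\pi$ is an $n$-dimensional Poincar\'e complex, and that $X\to B\pi$ has degree one. If a map from a closed oriented $n$-manifold to $X$ is a $\Q\pi$-homology equivalence, then $j$ is a square.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Theorem \ref{thm:local} to $j$ copies of $P$, exactly as in Step 3. For (2), let $N\to X$ be the equivalence, oriented to have degree $d>0$. The manifolds $N$ and $P$ map to $B\pi$ with degrees $d$ and $1$. Applying $\tau$ to $\sigma(N)=j\form d\sigma(P)$ gives $d\form1=j\form d$, and we conclude as in Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
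Steps 1 and 2 provide a finite index subgroup $H\le G$ and a smooth degree one normal map $P\to X=BH$ with $\sigma(X)=i\,\sigma(P)$. The product $P\times P\to X\times X$ is again a smooth degree one normal map. By the product formula for symmetric signatures \cite{ats},
\[\sigma(X\times X)=\sigma(X)\otimes\sigma(X)=i^2\,\sigma(P\times P).\]
Now apply Lemma \ref{lem:general}(1) to the aspherical complex $X\times X$, with $j=i^2$.
\end{proof}

\section{Remarks on groups that are not hyperbolic}\label{sec:remarks}

Apart from recognizing Poincar\'e duality from the boundary, we used hyperbolicity only for Theorem \ref{thm:fj} and for Agol's theorem. The fundamental group of a compact special cube complex is CAT(0) and good. So the proofs of Theorems \ref{thm:main} and \ref{thm:square} apply to every virtually compact special PD($n$) group with $n\ge5$.

In dimension three, neither cubulation nor finite covers are needed.

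\begin{thm}\label{thm:three}
Let $G$ be a finitely presented orientable PD(3) group that satisfies the conclusions of Theorem \ref{thm:fj}. Then $G\times G$ is the fundamental group of a closed smooth $\Q$-aspherical $6$-manifold.
\end{thm}

\begin{proof}
As $\widetilde K_0(\Z G)=0$, we may take $X=BG$ to be finite. Its Spivak fibration has a vector bundle reduction, by \cite{hambleton} applied to $X\times S^1$; see also \cite{flw}. Choose a smooth degree one normal map $f:P\to X$, and write $\theta(f)=A(z)$. As in Lemma \ref{lem:index}, we have $z=t(z)e+z'$, where $z'$ comes from $H_3(X;\LL_\bullet)$.

Since $L_1(\Z)=0$, the spectrum $\LL_\bullet$ is $2$-connective. Its symmetrization map therefore factors through the $2$-connective cover of $\LL^\bullet$. That cover is $4$-connective, because $L^2(\Z)=L^3(\Z)=0$. Hence $z'$ symmetrizes to zero, and (ii) gives $\sigma(X)=i(G)\,\sigma(P)$. We conclude as in the proof of Theorem \ref{thm:square}.
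\end{proof}

Finally, we show that the square condition is not vacuous once asphericity is dropped. Let $n\ge6$ and $j\in1+8\Z$. Bryant, Ferry, Mio and Weinberger \cite[\S7]{bfmw} cut the torus $T^n$ along the boundary of a neighborhood of its $2$-skeleton and reglue it using Wall realization; see also \cite{mr}. The result is a Poincar\'e complex $X_j$ with a degree one normal map $X_j\to T^n$ that is an isomorphism on $\pi_1$ and has surgery obstruction $\frac{j-1}8\,E_8\otimes\sigma(T^n)$. For $j\ne1$, the complex $X_j$ is not homotopy equivalent to a closed manifold.

\begin{thm}\label{thm:tori}
There is a $\Q[\Z^n]$-homology equivalence from a closed oriented $n$-manifold to $X_j$ if and only if $j$ is a perfect square.
\end{thm}

\begin{proof}
The normal map to $T^n$ shows that $\sigma(X_j)=j\,\sigma(T^n)$ and that the Spivak fibration of $X_j$ is trivial. So there is a degree one normal map $P\to X_j$ with $P$ stably framed.

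By the stable splitting of the torus, $P\to T^n$ is framed bordant to the union of the identity of $T^n$ and maps $F^r\times T^{n-r}\to T^{n-r}\subset T^n$, with each $F^r$ framed and $r>0$. Put $\Lambda=\Z[\frac1{2j}]$. The image of $\sigma(F^r)\in L^r(\Z)$ in $L^r(\Lambda)$ is determined by the signature of $F^r$, which is zero. Thus $\sigma(P)=\sigma(T^n)$ over $\Lambda$, and $\sigma(X_j)=j\,\sigma(P)$. Both implications now follow from Lemma \ref{lem:general}.
\end{proof}

A rational equivalence onto an aspherical \emph{manifold} with hyperbolic fundamental group has degree $\pm1$, by \eqref{eq:witt}. For duality groups, we are left with the following.

\begin{qu*}
Let $N$ be a closed oriented $\Q$-aspherical manifold whose fundamental group is a virtually compact special Poincar\'e duality group. Must $N\to B\pi_1(N)$ have degree $\pm1$?
\end{qu*}

The manifolds of Theorem \ref{thm:square} have degree $i(G)^2$. A positive answer would therefore force $i(G)=1$ for every group $G$ as in Theorem \ref{thm:main}.

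\end{document}
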